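\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fe}{\mathfrak e}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
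\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ntm}{\mathrm{ntm}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\upU}{U}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Branching of next-to-minimal representations]{Next-to-minimal representations of Hermitian Lie groups: the complete branching law for $\SL(2,\RR)\times M$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a Hermitian Lie group with Heisenberg parabolic subgroup $MAN$. Frahm, Weiske and Zhang found a next-to-minimal representation of $G$ at the end of the associated complementary series. We decompose its restriction to $\SL(2,\RR)\times M$ explicitly for every $G$ for which it is defined, including $E_{6(-14)}$ and $E_{7(-25)}$. The decomposition is multiplicity-free, and each representation of $M$ in it is paired with a single irreducible representation of $\SL(2,\RR)$. For $E_{6(-14)}$ the result corrects an earlier partial branching law.
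\end{abstract}

\maketitle

\section*{Introduction}

Restricting a small representation of a simple Lie group to a pair of commuting subgroups often produces a correspondence between representations of the two subgroups. The model case is the theta correspondence \cite{How89}. For minimal representations of exceptional groups, the full unitary decomposition is also known for some non-compact pairs (see e.g.\ \cite{FL26}). Far less is known for representations of the next larger size.

Frahm, Weiske and Zhang \cite{FWZ22} constructed a unitary representation $\pi_\ntm$ of a Hermitian group $G$ at the end of the complementary series induced from the Heisenberg parabolic subgroup $P=MAN$. In \cite{FWZ23} they proved that it is next-to-minimal and began to study its restriction to the symmetric subgroup $\SL(2,\RR)\times M$. They obtained the decomposition for $G=\SO_0(2,n)$. For $G=E_{6(-14)}$ they stated a partial result in which the representations of $\SL(2,\RR)$ remain undetermined. The other groups were not treated.

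We solve this branching problem for all groups for which $\pi_\ntm$ is defined. Their Lie algebras are
\[
\so(2,n),\ \so^*(2n)\ \ (n\ge5),\qquad \fe_{6(-14)},\qquad \fe_{7(-25)},\qquad \su(p,q)\ \ (p\ge q\ge2,\ p-q\text{ even}).
\]

\subsection*{Branching $G\searrow\SL(2,\RR)\times M$}

The group $M$ has a Heisenberg parabolic subgroup $P_M=M_MA_MN_M$ of its own, and $M_M$ acts orthogonally on a certain restricted root space $U$ of $\fg$. Let $\eta_k$ be the representation of $M_M$ on the spherical harmonics of degree $k\in\NN$ on $U$. For $\fg=\su(p,q)$ the space $U$ is a plane, and $\eta_k$, $k\in\ZZ$, is the $k$-th Fourier mode. Put
\[
\tau^M_{k,\mu}=\Ind_{P_M}^M(\eta_k\otimes e^\mu\otimes1)\qquad(\mu\in\CC).
\]
For $\fg\not\simeq\su(p,q)$ this representation contains a distinguished type $W_k$ of the maximal compact subgroup exactly once (see Section~\ref{sec:types}). We let $\vartheta_{k,\ell}$ be the irreducible subquotient of $\tau^M_{k,\ell-1}$ containing $W_k$. For $\fg=\su(p,q)$ we let $\vartheta_{k,\ell}$ be the theta lift of a discrete series representation of $\upU(1,1)$, specified in Section~\ref{sec:su}. Finally, set
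\[
k^\sharp=\begin{cases}|k|-p+2&\text{if $\fg=\su(p,2)$ and $k<0$,}\\ |k|&\text{otherwise.}\end{cases}
\]
We write $\tau_{\mu,k}$ for the unitary principal series of $\SL(2,\RR)$ with parameter $\mu\in i\RR$ and the parity of $k$. We write $\tau^\pm_\ell$, $\ell\geq2$, for the holomorphic and antiholomorphic discrete series.

\begin{thmalph}[see Section~\ref{sec:proofA}]\label{thm:A}
For every $\fg$ in the list above,
\[
\pi_\ntm|_{\SL(2,\RR)\times M}\simeq\bigoplus_k\Bigg(\int^\oplus_{i\RR_+}\tau_{\mu,k}\boxtimes\tau^M_{k,\mu}\,d\mu\ \oplus\!\!\bigoplus_{\substack{2\le\ell\le k^\sharp\\ \ell\equiv k\bmod2}}\!\!\Big(\tau^+_\ell\boxtimes\vartheta_{k,\ell}\ \oplus\ \tau^-_\ell\boxtimes\vartheta_{k,\ell}^*\Big)\Bigg),
\]
where $k\in\ZZ$ for $\fg=\su(p,q)$ and $k\in\NN$ otherwise. The representations of $M$ on the right are irreducible, unitary and pairwise inequivalent.
\end{thmalph}

For $\fg=\so(2,n)$ this is \cite[Theorem~3.6]{FWZ23}. For $G=E_{6(-14)}$ we have $M=\SU(5,1)$, and $M_M$ is a double cover of $\upU(4)$.

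\begin{thmalph}[see Section~\ref{sec:E6}]\label{thm:B}
For $G=E_{6(-14)}$ the representation $\eta_k$ has highest weight $(\frac k2,\frac k2,-\frac k2,-\frac k2)$. For $2\le\ell\le k$ and $\ell\equiv k\bmod 2$, the representation $\vartheta_{k,\ell}$ is the discrete series of $\SU(5,1)$ with Harish-Chandra parameter
\[
\tfrac12\big(k+3,\ k+1,\ 1-\ell,\ -k-1,\ -k-3;\ \ell-1\big).
\]
\end{thmalph}

These theorems contradict \cite[Theorem~3.9]{FWZ23}. That statement asserts that the principal series induced from $(\frac k2,\frac k2-m,-\frac k2,-\frac k2)$, $0<m\le k$, occur in the restriction, paired with highest weight representations of $\SL(2,\RR)$. They do not occur, and Remark~\ref{rem:error} locates the error. The whole continuous spectrum comes from the case $m=0$, which was left open there.

As in \cite{FWZ23}, the Heisenberg group Fourier transform reduces the restriction to $M$ to tensor products $\omega_k\otimes\overline{\omega_0}$ of summands of a metaplectic representation. We decompose these by identifying the Casimir operator with the Jacobi matrix of continuous dual Hahn polynomials. This method is taken from Zhang \cite{Zha01}, who treated the tensor product of the minimal holomorphic representation with its conjugate, corresponding to $k=0$. See also \cite{DS98} for tensor products of singular representations in the tube case.

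The main new point is the action of $\SL(2,\RR)$. Its Casimir element acts on Weyl symbols by a differential operator which, on the cone $M\cdot U$, is the square of a shifted Euler operator. A Mellin transform along this cone therefore identifies the representations of $M$ and of $\SL(2,\RR)$ at the same time. For $\su(p,q)$ this cone is the light cone studied in \cite{HT93}, and in that case we rely on the classical theta correspondence.

\subsection*{Structure of this article}
Section~\ref{sec:prelim} recalls the model of $\pi_\ntm$. Section~\ref{sec:casimir} computes the Casimir operator of $\SL(2,\RR)$, and Section~\ref{sec:tensor} decomposes the tensor products. The two theorems are proved in Section~\ref{sec:restriction}.

\subsection*{Notation}
We put $\NN=\{0,1,2,\dots\}$ and $\RR_+=(0,\infty)$. Sums and tensor products of unitary representations are completed, while those of spaces of polynomials are algebraic. Numbers of statements in \cite{FWZ22,FWZ23} refer to the arXiv versions.

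\section{Preliminaries}\label{sec:prelim}

\subsection{Two Heisenberg parabolic subgroups}

We take for $G$ the analytic subgroup with Lie algebra $\fg$ of the simply connected complex group. Fix a Cartan involution $\theta$ with fixed group $K$. The restricted root system is of type $C$ or $BC$ and has rank at least two. Let $a$ be the multiplicity of the roots $\pm\varepsilon_i\pm\varepsilon_j$. Choose commuting $\fsl(2)$-triples $\{E,H,F\}$ and $\{E_M,H_M,F_M\}$ for the roots $2\varepsilon_1$ and $2\varepsilon_2$, with $\theta E=-F$ and $\theta E_M=-F_M$.

The first triple defines the subgroup $\SL(2,\RR)$ and the parabolic subgroup $P$. From now on $M$ is the identity component of the centralizer of this triple, and $L=M\cap K$. The $(-1)$-eigenspace $V$ of $\ad H$ is a symplectic vector space, say of dimension $2d$. The group $\bar N=\exp(V\oplus\RR F)$ is a Heisenberg group, and $\rho=d+1$.

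The element $H_M$ defines the parabolic subgroup $P_M=M_MA_MN_M$ of $M$. Its $1$-eigenspace in $\fm$ has dimension $2(d-a)$, so that
\[
\rho_M=d-a+1 .
\]
Parameters of characters of $A$ and $A_M$ are identified with their values at $H$ and $H_M$. Thus $\tau^M_{k,\mu}$ consists of the functions with $f(gme^{sH_M}n)=e^{-(\mu+\rho_M)s}\eta_k(m)^{-1}f(g)$.

\begin{table}[h]
\begin{tabular}{|l|l|l|l|l|}
\hline
$\fg$&$\fm$&$\fm_M$&$a$&$d$\\\hline
$\su(p,q)$&$\fu(p-1,q-1)$&$\fu(p-2,q-2)+\fu(1)$&$2$&$p+q-2$\\
$\so(2,n)$&$\fsl(2,\RR)+\so(n-2)$&$\so(n-2)$&$n-2$&$n-2$\\
$\so^*(2n)$&$\so^*(2n-4)+\su(2)$&$\so^*(2n-8)+\so(4)$&$4$&$2n-4$\\
$\fe_{6(-14)}$&$\su(5,1)$&$\fu(4)$&$6$&$10$\\
$\fe_{7(-25)}$&$\so(10,2)$&$\fsl(2,\RR)+\so(8)$&$8$&$16$\\\hline
\end{tabular}
\medskip
\caption{The Lie algebras and their structure constants}
\end{table}

Write $V=U\oplus V^0\oplus U^-$ for the eigenspaces of $H_M$ with eigenvalues $1,0,-1$. Then $U$ is the root space of $\varepsilon_2-\varepsilon_1$. It has dimension $a$ and is fixed pointwise by $N_M$. The space $V$ has an $L$-invariant complex structure $J$ and a Hermitian norm compatible with the symplectic form. The element $E_M-F_M$ acts by $0$ on $V^0$ and by $\pm J$ on $V'=U\oplus U^-=U\oplus JU$.

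The group $M_M$ acts orthogonally on $U$, since it preserves the definite form $y\mapsto[y,[F_M,y]]$ up to sign. The root spaces of $\pm(\varepsilon_1-\varepsilon_2)$ generate a copy of $\so(1,a+1)$, so $\fl\cap\fm_M$ acts on $U$ as all of $\so(U)$. Let $S$ be the unit sphere of $U$. Then $\eta_k\subseteq L^2(S)$ is irreducible under $L\cap M_M$. We denote the orthogonal projection onto it by $\pr_k$.

\subsection{The metaplectic representation and Weyl symbols}

Let $\sigma$ be the irreducible unitary representation of $\bar N$ with $\sigma(\exp tF)=e^{-it}$, realized on the Fock space $\cF$ of holomorphic functions on $V$. We normalize $J$ and the norm so that
\begin{equation}\label{eq:gauss}
\langle u,\sigma(v)1\rangle=u(v)e^{-|v|^2/2}\qquad(u\in\cF,\ v\in V).
\end{equation}
A double cover of $M$ acts on $\cF$ by the metaplectic representation $\omega$. By \cite[Theorems~2.2 and~2.3]{FWZ22} it is a multiplicity-free sum $\omega=\bigoplus_k\omega_k$ of irreducible representations. The indexing is recalled in Sections~\ref{sec:types} and~\ref{sec:su}. Let $P_k$ be the projection onto $\omega_k$, let $\cP\subseteq\cF$ be the space of polynomials, and put $\cP_k=P_k\cP$.

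The map $u\otimes\overline{u'}\mapsto\langle u,\sigma(\cdot)u'\rangle$ identifies the space $\cF\otimes\overline\cF$ of Hilbert--Schmidt operators with $L^2(V)$. For a suitable Lebesgue measure it is unitary with inverse $x\mapsto\int_Vx(v)\sigma(v)\,dv$ (see \cite[Chapter~1]{Fol89}). It carries $\omega\otimes\overline\omega$ to the natural action of $M$ on $L^2(V)$. It carries $\cY=\cP\otimes\overline\cP$ onto the space of real-variable polynomials times $e^{-|v|^2/2}$. We put
\[
\cX_k=\cP_k\otimes\overline{\cP_0},\qquad\cX=\bigoplus_k\cX_k .
\]
Their closures in $L^2(V)$ are denoted by $\cK_k\simeq\omega_k\otimes\overline{\omega_0}$ and $\cK$. The orthogonal projection $\Pi$ onto $\cK$ maps $\cY$ onto $\cX$.

\subsection{The next-to-minimal representation}

Let $\pi_\nu=\Ind_P^G(1\otimes e^\nu\otimes1)$. We realize it on a space $I(\nu)$ of functions of $(v,t)=\exp(v+tF)\in\bar N$. This space contains the Schwartz space of $\bar N$, because Schwartz functions on the open Bruhat cell extend by zero to smooth sections \cite{AG08}. For $\lambda>0$ put $\sigma_\lambda(v,t)=e^{-i\lambda t}\sigma(\sqrt\lambda\,v)$, and let $\sigma_{-\lambda}$ be the complex conjugate representation.

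\begin{theorem}[{\cite[Theorems~3.1 and~4.3]{FWZ22}, \cite[Lemma~3.1]{FWZ23}}]\label{thm:model}
Let $\nu_0=a-1$. The Hilbert space $\cH_\ntm$ of $\pi_\ntm$ is the completion of $I(\nu_0)$, modulo null vectors, with respect to the $G$-invariant seminorm
\[
\|u\|^2=\int_{\RR^\times}\|\sigma_\lambda(u)P_0\|_{\mathrm{HS}}^2\,|\lambda|^{d-\nu_0}\,d\lambda .
\]
For $\lambda<0$ the projection $P_0$ is replaced by its conjugate.
\end{theorem}

For $\su(p,q)$ the index $0$ is the index $\frac{q-p}2$ of \cite{FWZ22}. It belongs to the only eigenvalue of the normalized Knapp--Stein operator that does not vanish at $\nu_0=1$.

For $\phi\in C_c^\infty(\RR_+)$ and $y\in\cY$ consider the Schwartz function
\[
u_{\phi,y}(v,t)=\int_0^\infty\phi(\lambda)\,y(\sqrt\lambda\,v)\,e^{i\lambda t}\,d\lambda .
\]
Its transform $\sigma_\lambda(u_{\phi,y})$ equals $2\pi\phi(\lambda)\lambda^{-d}\int_Vy(v)\sigma(v)\,dv$ for $\lambda>0$ and vanishes for $\lambda<0$. Hence Theorem~\ref{thm:model} gives $\cH_\ntm=\cH^+\oplus\overline{\cH^+}$ with
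\[
\cH^+=L^2(\RR_+,\lambda^{-d-\nu_0}d\lambda)\otimes\cK,
\]
and the class of $u_{\phi,y}$ is the smooth vector $\phi\otimes\Pi y$. Complex conjugation of functions commutes with $G$ and interchanges the two summands.

The group $M$ acts only on $y$. The group $B=\exp(\RR H)\exp(\RR F)$ acts only on $\phi$, by
\[
(e^{sH}\phi)(\lambda)=e^{(\nu_0+\rho-2)s}\phi(e^{-2s}\lambda),\qquad(e^{tF}\phi)(\lambda)=e^{-i\lambda t}\phi(\lambda).
\]
Call this irreducible representation $\sigma_B^+$ and its conjugate $\sigma_B^-$. We have recovered the formula
\begin{equation}\label{eq:BM}
\pi_\ntm|_{B\times M}\simeq(\sigma_B^+\boxtimes\cK)\oplus(\sigma_B^-\boxtimes\overline\cK)
\end{equation}
of \cite{FWZ23}. We also recall from \cite[Lemma~3.5]{FWZ23} that
\begin{equation}\label{eq:SL2B}
\tau_{\mu,k}|_B\simeq\sigma_B^+\oplus\sigma_B^-,\qquad\tau_\ell^\pm|_B\simeq\sigma_B^\pm .
\end{equation}
The second formula fixes our sign convention.

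\section{The Casimir operator of $\SL(2,\RR)$}\label{sec:casimir}

\subsection{The action on Weyl symbols}

The central element $C=(H-1)^2+4EF$ acts by $\mu^2$ on $\tau_{\mu,k}$ and by $(\ell-1)^2$ on $\tau^\pm_\ell$. Let $\cE$ be the Euler operator of $V$. Define $M$-equivariant polynomial maps $\Psi:V\to V$ and $\Omega:V\to\RR$ by
\[
\Psi(v)=\tfrac1{3!}\ad(v)^3E,\qquad\Omega(v)F=\tfrac1{4!}\ad(v)^4E,
\]
and let $\partial_\Psi$ be the derivative along the vector field $\Psi$. Put
\[
D_\nu=(\cE+d+\nu)^2-4i\partial_\Psi+4\Omega,\qquad D=D_{-\nu_0}=(\cE+\rho_M)^2-4i\partial_\Psi+4\Omega .
\]
These operators commute with $M$ and preserve $\cY$.

\begin{proposition}\label{prop:D}
The operator $D$ preserves $\cX$, and $\pi_\ntm(C)(\phi\otimes x)=\phi\otimes Dx$ for all $\phi\in C_c^\infty(\RR_+)$ and $x\in\cX$.
\end{proposition}

\begin{proof}
We first recall the Lie algebra action on $I(\nu)$ (cf.\ \cite{Fra22}). Modulo $\fm+\mathfrak n$, the operator $\Ad(\exp(v+tF))^{-1}$ maps
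\[
H\mapsto H-v-2tF,\qquad E\mapsto tH-tv-\Psi(v)+(\Omega(v)-t^2)F .
\]
Since $[v,\Psi(v)]=4\Omega(v)F$, the left invariant vector field of $\Psi(v)$ at the point $(v,t)$ is $\partial_\Psi+2\Omega\partial_t$. Writing $Z=\cE+\nu+\rho$, we obtain
\[
\pi_\nu(F)=-\partial_t,\qquad\pi_\nu(H)=Z+2t\partial_t,\qquad\pi_\nu(E)=\partial_\Psi+tZ+(t^2+\Omega)\partial_t .
\]
Therefore $\pi_\nu(C)=(Z-1)^2-4\partial_\Psi\partial_t-4\Omega\partial_t^2$. As $\Psi$ is cubic and $\Omega$ is quartic, this gives $\pi_\nu(C)u_{\phi,y}=u_{\phi,D_\nu y}$. Consequently
\begin{equation}\label{eq:PiD}
\pi_\ntm(C)(\phi\otimes\Pi y)=\phi\otimes\Pi D_{\nu_0}y\qquad(y\in\cY).
\end{equation}
In particular $D_{\nu_0}$ preserves $\cY\cap\cK^\perp$.

The field $\Psi$ is the Hamiltonian vector field of $\pm\Omega$, so it is divergence free. The operator $\cE+d$ is skew-symmetric on $L^2(V)$. Hence $D$ is the formal adjoint of $D_{\nu_0}$, and it preserves $\cX$. Finally, $\pi_\ntm(C)$ is symmetric, so $\Pi D_{\nu_0}$ is symmetric on $\cX$ by \eqref{eq:PiD}. It therefore agrees on $\cX$ with its formal adjoint $D$.
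\end{proof}

\subsection{The Mellin transform on the cone}

For $x$ in the Schwartz space $\cS(V)$ and $\operatorname{Re}\mu>-\rho_M$ define
\[
(T_{k,\mu}x)(m)=\pr_k\Big(S\ni y\mapsto\int_0^\infty x(t\,my)\,t^{\mu+\rho_M}\,\frac{dt}t\Big)\qquad(m\in M).
\]

\begin{lemma}\label{lem:mellin}
The map $T_{k,\mu}:\cS(V)\to\tau^M_{k,\mu}$ is $M$-equivariant, and $T_{k,\mu}D=\mu^2T_{k,\mu}$.
\end{lemma}

\begin{proof}
On $U$, the group $N_M$ acts trivially, $M_M$ acts orthogonally, and $e^{sH_M}$ acts by $e^s$. This gives the first claim. For $y\in U$, the elements $\Psi(y)\in V$ and $\Omega(y)F$ have $H_M$-weights $3$ and $4$, so they vanish. By equivariance,
\begin{equation}\label{eq:vanish}
\Psi=0\quad\text{and}\quad\Omega=0\qquad\text{on the cone }M\cdot U .
\end{equation}
It remains to note that $T_{k,\mu}(\cE+\rho_M)=-\mu T_{k,\mu}$, by integration by parts.
\end{proof}

\section{Tensor products of highest and lowest weight representations}\label{sec:tensor}

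This section is devoted to the following theorem.

\begin{theorem}\label{thm:tensor}
\begin{enumerate}
\item The operator $D$ preserves each $\cX_k$ and is essentially self-adjoint on it.
\item As representations of $M$,
\[
\omega_k\otimes\overline{\omega_0}\simeq\int^\oplus_{i\RR_+}\tau^M_{k,\mu}\,d\mu\ \oplus\bigoplus_{\substack{2\le\ell\le k^\sharp\\\ell\equiv k\bmod2}}\vartheta_{k,\ell},
\]
and $D$ acts by $\mu^2$ on $\tau^M_{k,\mu}$ and by $(\ell-1)^2$ on $\vartheta_{k,\ell}$.
\item The representations $\tau^M_{k,\mu}$, $\vartheta_{k,\ell}$ and $\vartheta_{k,\ell}^*$, with $k$ arbitrary and $\mu,\ell$ as in \textup{(2)}, are irreducible and pairwise inequivalent. The dual of $\tau^M_{k,\mu}$ is $\tau^M_{-k,\mu}$ for $\fg=\su(p,q)$, and $\tau^M_{k,\mu}$ otherwise.
\end{enumerate}
\end{theorem}

We use two general facts. First, a representation unitarily induced from an irreducible unitary representation with real infinitesimal character and a regular imaginary parameter is irreducible (Harish-Chandra, see \cite{KV96}). This applies to $\tau^M_{k,\mu}$ for $\mu\in i\RR\setminus\{0\}$.

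Second, in a unitary representation the Casimir operator is essentially self-adjoint on every dense, group-invariant space of smooth vectors \cite{NS59,Pou72}. We apply this to $\cS(V)$. Since $\cY$ is dense in $\cS(V)$, the same then holds on $\cY$.

Until Section~\ref{sec:su} we assume that $\fg\not\simeq\su(p,q)$.

\subsection{The $L$-types}\label{sec:types}

Write $\fm^\CC=\fp^+\oplus\fl^\CC\oplus\fp^-$, where $\fp^+$ acts on $\cP$ by multiplication with quadratic polynomials. Normalize the invariant form of $\fg$ so that $H$ and $H_M$ have length $1$. Long roots then have square length $4$. Let $C_M$ be the Casimir element of $\fm$ for this form.

Choose a Cartan subalgebra $\ft\subseteq\fl$ containing $E_M-F_M$. Choose positive compact roots so that the long root $\beta$ of $\fp^+$ belonging to the triple $\{E_M,H_M,F_M\}$ is the highest root of $\fp^+$. Let $\rho_c$ and $\rho_n$ be the half sums of the positive compact roots and of the roots of $\fp^+$. For the roots $\alpha$ of $\fp^+$ pick root vectors $E_\alpha$ and $E_{-\alpha}=\overline{E_\alpha}$ that pair to $1$. Then $\omega(E_\alpha)$ is multiplication by a quadratic polynomial $Q_\alpha$, and $\omega(E_{-\alpha})=-Q_\alpha^*$.

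The center of $\fl$ is one-dimensional and acts on $V$ by multiples of $J$. The action of $L$ on $V$ is the isotropy action of an irreducible bounded symmetric domain of rank two \cite{FWZ22}. By the Hua--Schmid theorem (see \cite{FK90}), $\cP$ is a multiplicity-free sum of $L$-types $\cP_{k,j}$, $k,j\in\NN$. Their highest weight vectors are $z_1^kz_2^j$, with $z_1$ linear and $z_2$ quadratic. Let $\gamma$ be the weight of $z_1$, and put
\[
W_k=\cP_{k,0},
\]
with the natural action of $L$ on polynomials. The action of $\fl$ through $\omega$ is the natural action twisted by the character $\Lambda_0$, which is half the trace on $W_1$.

By \cite[Theorem~2.2]{FWZ22}, $\cP_k$ is the irreducible module generated by $W_k$, and $W_k$ is killed by $\fp^-$. The $Q_\alpha$ lie in $\cP_0$, so they span $\cP_{0,1}$, and we may take $z_2=Q_\beta$. Hence $\cP_k\supseteq\cP_{k,j}$ for all $j$, and since $\cP=\bigoplus_k\cP_k$,
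\begin{equation}\label{eq:Ltypes}
\cP_k=\bigoplus_{j\geq0}\cP_{k,j}.
\end{equation}

In the natural action, the coroot $\beta^\vee$ measures the degree of a polynomial in the variables of $V'$. Therefore $\gamma(\beta^\vee)=1$ and $\Lambda_0(\beta^\vee)=\frac a2$. There are $2(d-a)$ roots $\alpha$ of $\fm$ with $\alpha(\beta^\vee)=1$. They are positive, and $\alpha\mapsto\beta-\alpha$ interchanges the compact and the non-compact ones. Thus
\begin{equation}\label{eq:products}
\langle\gamma,\beta\rangle=2,\quad\langle\Lambda_0,\beta\rangle=a,\quad\langle\rho_c,\beta\rangle=\rho_M-1,\quad\langle\rho_n,\beta\rangle=\rho_M+1 .
\end{equation}
In particular $\delta=\gamma-\frac12\beta$ is orthogonal to $\beta$. It is non-zero because $\cP$ is multiplicity-free. The natural highest weight of $\cP_{k,j}$ is $(j+\frac k2)\beta+k\delta$.

\begin{lemma}\label{lem:harmonic}
Restriction to $S$ maps $\cP_k$ into $\eta_k$ and maps $W_k$ onto $\eta_k$. The $L$-type $W_k$ occurs exactly once in $\tau^M_{k,\mu}$.
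\end{lemma}

\begin{proof}
The triple $\{E_M,H_M,F_M\}$ acts trivially on $V^0$ and commutes with the action of $\mathrm O(U)$ on $V'=U\otimes\CC$. So, in coordinates given by an orthonormal basis of $U$, the polynomial $Q_\beta$ is a multiple of the sum of squares on $V'$, and $Q_\beta^*$ is a multiple of the Laplacian. For $\alpha\ne\beta$ we have $\alpha(\beta^\vee)<2$, so $Q_\alpha$ vanishes on $V'$. As $Q_\beta^*W_k=0$ and $\cP_k=\CC[Q_\alpha:\alpha]\,W_k$, we get $\cP_k|_S\subseteq\eta_k$. The form $z_1$ has $\beta^\vee$-weight $1$, so $z_1^k|_S\neq0$. Irreducibility of $\eta_k$ gives $W_k|_S=\eta_k$.

By Frobenius reciprocity, it remains to show that $\eta_k$ occurs only once in $W_k|_{L\cap M_M}$. The vector $z_1^k|_S$ has weight $k\delta$ under $\ft\cap\ker\beta\subseteq\fm_M$. A weight of $W_k$ with this restriction has the form $k\delta+s\beta$, and the action of the center of $\fl$ forces $s=\frac k2$. This is the highest weight, which has multiplicity one.
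\end{proof}

\begin{lemma}\label{lem:hom}
Suppose that $ll'=0$ and that $W_k$ occurs in $\cP_{l,j}\otimes\overline{\cP_{l',j'}}$. Then $l+l'=k$ and $j=j'+l'$, and the multiplicity is one.
\end{lemma}

\begin{proof}
The multiplicity equals that of $\cP_{l,j}$ in $W_k\otimes\cP_{l',j'}$, for the natural actions. Comparing degrees gives $l+2j=k+l'+2j'$. In a tensor product, the multiplicity of a highest weight is at most the multiplicity, in either factor, of its difference with the highest weight of the other factor. So
\[
(j'+\tfrac{l'}2)\beta+(l-k)\delta\ \text{ is a weight of }\cP_{l',j'},\qquad\tfrac k2\beta+(l-l')\delta\ \text{ is a weight of }W_k .
\]
No weight is longer than the highest weight, so $|l-k|\le l'$ and $|l-l'|\le k$. Together with $ll'=0$ this gives $l+l'=k$, and then $j=j'+l'$. The second weight now has maximal length, so it is extremal and has multiplicity one.
\end{proof}

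\subsection{The spectrum of the Casimir operator of $M$}

\begin{lemma}\label{lem:N}
The operators $N^+=2\sum_\alpha Q_\alpha Q_\alpha^*$ and $N^-=2\sum_\alpha Q_\alpha^*Q_\alpha$ act on $\cP_{k,j}$ by the scalars
\[
N^+_{k,j}=4j\big(j+k+\tfrac a2-1\big),\qquad N^-_{k,j}=4\big(j+k+\tfrac d2\big)\big(j+\tfrac{\rho_M+1}2\big).
\]
\end{lemma}

\begin{proof}
Let $\Lambda=\Lambda_0+k\gamma+j\beta$. The commutation relations give, on $\cP_{k,j}$,
\[
\omega(C_M)=\langle\Lambda,\Lambda+2\rho_c-2\rho_n\rangle-N^+,\qquad N^--N^+=4\langle\Lambda,\rho_n\rangle .
\]
The scalar $\omega(C_M)$ does not depend on $j$, and $N^+_{k,0}=0$. Hence
\[
N^+_{k,j}=4j^2+2j\langle\Lambda_0+k\gamma+\rho_c-\rho_n,\beta\rangle,
\]
and \eqref{eq:products} gives the first formula. The weight $\rho_n$ is central, and $\Lambda$ agrees with $\frac12(k+2j+\frac d2)\beta$ on the center of $\fl$. So $N^--N^+=2(\rho_M+1)(k+2j+\frac d2)$, which gives the second formula.
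\end{proof}

Put
\[
c_k=\langle k\gamma,k\gamma+2\rho_c+2\rho_n\rangle,\qquad\Delta_k=C_M-c_k+(k+\rho_M)^2 .
\]
We regard $\cY$ as a space of operators on $\cP$, on which $\fm$ acts by commutators. For $(l,l')=(k,0)$ or $(0,k)$ define $e_j\in\Hom_L(W_k,\cP_l\otimes\overline{\cP_{l'}})$ by
\[
e_j(u)=P_l\circ u\circ P_{l',j}\qquad(j\in\NN).
\]
Here $u\in W_k$ acts by multiplication, and $P_{l',j}$ is the projection onto $\cP_{l',j}$. For degree reasons $e_j(u)$ takes values in $\cP_{l,j+l'}$.

\begin{proposition}\label{prop:jacobi}
The $e_j$ form an orthogonal basis of $\Hom_L(W_k,\cP_l\otimes\overline{\cP_{l'}})$, and $e_0$ generates this space freely over $\CC[\Delta_k]$. The spectral measure of $\Delta_k$ at $e_0$ has an absolutely continuous part on $\{\mu^2:\mu\in i\RR_+\}$, proportional to
\[
\left|\frac{\Gamma(\frac{\mu+k+\rho_M}2)\,\Gamma(\frac{\mu+k+a-1}2)\,\Gamma(\frac{\mu+1+l'-l}2)}{\Gamma(\mu)}\right|^2|d\mu| .
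\]
For $(l,l')=(0,k)$ there is no other part. For $(l,l')=(k,0)$ the remaining part consists of positive masses at the points $(\ell-1)^2$ with $2\le\ell\le k$ and $\ell\equiv k\bmod2$.
\end{proposition}

\begin{proof}
The $Q_\alpha$ commute with $u$ and with $P_l$, and $Q_\alpha P_{l',j}=P_{l',j+1}Q_\alpha$. By Lemma~\ref{lem:N},
\begin{equation}\label{eq:updown}
2\sum_\alpha Q_\alpha e_j(u)Q_\alpha^*=4r_{j+1}e_{j+1}(u),\qquad2\sum_\alpha Q_\alpha^*e_j(u)Q_\alpha=4s_{j-1}e_{j-1}(u),
\end{equation}
where $e_{-1}=0$ and
\[
r_j=\tfrac14N^+_{l',j}=j\big(j+l'+\tfrac a2-1\big),\qquad s_j=\tfrac14N^-_{l,j+l'}=\big(j+k+\tfrac d2\big)\big(j+l'+\tfrac{\rho_M+1}2\big).
\]

We claim that $e_0\ne0$. This is clear for $(l,l')=(k,0)$. For $(l,l')=(0,k)$, use Lemma~\ref{lem:harmonic} to choose $u,u'\in W_k$ whose restrictions to $S$ are non-zero and complex conjugate. Then $uu'$ has positive mean on $S$, while every element of $\cP_n$, $n\neq0$, has mean zero. So $P_0(uu')\neq0$, which proves the claim. Since $s_j>0$, the second formula in \eqref{eq:updown} shows that all $e_j$ are non-zero. By Lemma~\ref{lem:hom} they form a basis. They are orthogonal because they live on different summands $\cP_{l',j}$.

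The action of $C_M$ on an operator $A$ is the sum of $2\sum_\alpha(Q_\alpha AQ_\alpha^*+Q_\alpha^*AQ_\alpha)$ and of terms which preserve each $\cP_{l,j}\otimes\overline{\cP_{l',j'}}$. Hence
\[
(C_M-c_k)e_j=4r_{j+1}e_{j+1}+b_je_j+4s_{j-1}e_{j-1}
\]
for some scalars $b_j$. To find them, note that multiplication by $z_1^k$ is a highest weight vector of weight $k\gamma$ for the commutator action of $\fm$. So $C_M$ acts by $c_k$ on multiplication by any $u\in W_k$. It then also acts by $c_k$ on the locally finite sum $\sum_je_j(u)=P_l\circ u\circ P_{l'}$. Comparing coefficients of $e_j$ gives $b_j=-4(r_j+s_j)$.

As $r_{j+1}>0$, the vector $e_0$ is a free generator. Now put
\[
\alpha_1=\tfrac{k+\rho_M}2,\qquad\alpha_2=\tfrac{k+a-1}2,\qquad\alpha_3=\tfrac{1+l'-l}2 .
\]
Then $s_j=(j+\alpha_1+\alpha_2)(j+\alpha_1+\alpha_3)$ and $r_j=j(j+\alpha_2+\alpha_3-1)$. Define monic polynomials $p_j$ by $p_j(-\frac14\Delta_k)e_0=(-1)^jr_1\cdots r_je_j$. They satisfy
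\[
\xi\,p_j(\xi)=p_{j+1}(\xi)+(r_j+s_j-\alpha_1^2)\,p_j(\xi)+s_{j-1}r_j\,p_{j-1}(\xi).
\]
These are the continuous dual Hahn polynomials with parameters $\alpha_1,\alpha_2,\alpha_3$ \cite[Section~9.3]{KLS10}.

Here $\alpha_1$, $\alpha_2$ and all pairwise sums of the parameters are positive. The orthogonality measure given in that reference has density $|\Gamma(2ix)^{-1}\prod_n\Gamma(\alpha_n+ix)|^2\,dx$ at $\xi=x^2$, $x>0$. It also has a positive mass at $\xi=-(\alpha_3+n)^2$ for every $n\in\NN$ with $\alpha_3+n<0$. The case $\alpha_3=0$ follows by continuity. The operator $C_M$ is essentially self-adjoint on $\cY$, hence on the span of the $e_j$. So the moment problem is determinate, and this measure is the spectral measure. Substituting $\Delta_k=-4\xi$ and $\ell=k-2n$ finishes the proof.
\end{proof}

\subsection{The irreducible constituents}

From now on $e_0$ refers to $(l,l')=(k,0)$, so that $e_0(u)=u\otimes\overline1$.

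\begin{lemma}\label{lem:Theta}
For every $y\in\CC$ the $(\fm,L)$-module $\cX_k/(\Delta_k-y)\cX_k$ has a unique irreducible quotient $\Theta_k(y)$. For $\operatorname{Re}\mu>-\rho_M$, the module $\Theta_k(\mu^2)$ is the irreducible subquotient of $\tau^M_{k,\mu}$ that contains $W_k$. Moreover, $D=\Delta_k$ on $\cX_k$.
\end{lemma}

\begin{proof}
The space $e_0(W_k)$ generates $\cX_k$. Indeed, $\fp^+$ kills $\overline1$, so the submodule it generates contains $\cP_k\otimes\overline1$, and $\overline1$ is cyclic in $\overline{\cP_0}$. By Proposition~\ref{prop:jacobi}, $W_k$ occurs exactly once in $\cX_k/(\Delta_k-y)\cX_k$. The sum of all submodules not containing $W_k$ is therefore the unique maximal proper submodule.

On $\tau^M_{k,\mu}$ the element $C_M$ acts by $\mu^2$ plus a constant independent of $\mu$. For $\mu=-k-\rho_M$, the function $m\mapsto\pr_k(z_1^k(m\,\cdot)|_S)$ is a non-zero highest weight vector of weight $k\gamma$ in $\tau^M_{k,\mu}$. So $C_M$ acts by $c_k$ for this value of $\mu$. It follows that $\Delta_k$ acts by $\mu^2$ for all $\mu$.

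By \eqref{eq:gauss} and Lemma~\ref{lem:harmonic},
\[
(T_{k,\mu}e_0(u))(1)=u|_S\int_0^\infty t^{k+\mu+\rho_M}e^{-t^2/2}\,\frac{dt}t ,
\]
and the integral does not vanish. So $T_{k,\mu}\cX_k$ is a non-zero quotient of $\cX_k/(\Delta_k-\mu^2)\cX_k$, and it has $\Theta_k(\mu^2)$ as a quotient. This proves the second claim.

By Proposition~\ref{prop:D} we have $De_0\in\Hom_L(W_k,\cX)$. By Lemma~\ref{lem:hom} this space equals $\Hom_L(W_k,\cX_k)$. Hence $De_0=f(\Delta_k)e_0$ for a polynomial $f$. Applying $T_{k,\mu}$ and using Lemma~\ref{lem:mellin} gives $f(\mu^2)=\mu^2$. So $D=\Delta_k$ on $e_0(W_k)$. Both operators commute with $\fm$, so they agree on $\cX_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tensor} for $\fg\not\simeq\su(p,q)$]
Part (1) follows from $D=\Delta_k$ and the essential self-adjointness of $C_M$.

For (2), write $\cK_k=\int^\oplus\cK_{k,y}\,dm(y)$ according to the spectral decomposition of $\Delta_k$, which commutes with $M$. Since $e_0(W_k)$ generates $\cK_k$, we may take for $m$ the measure in Proposition~\ref{prop:jacobi}. The operator $\Delta_k$ has simple spectrum on $\Hom_L(W_k,\cK_k)$. So for almost every $y$ the unitary representation $\cK_{k,y}$ contains $W_k$ exactly once and is generated by it. Such a representation is irreducible.

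The space $\cX_k$ has countable dimension and consists of smooth vectors. For almost every $y$ we therefore get a non-zero $(\fm,L)$-map $\cX_k\to\cK_{k,y}^\infty$ which vanishes on $(\Delta_k-y)\cX_k$. Thus $\cK_{k,y}$ has Harish-Chandra module $\Theta_k(y)$. By Lemma~\ref{lem:Theta} this is $\tau^M_{k,\mu}$ for $y=\mu^2<0$ and $\vartheta_{k,\ell}$ for $y=(\ell-1)^2$.

For (3), Lemma~\ref{lem:hom} shows that $\Theta_k(y)$ contains $W_{k'}$ only for $k'=k$. So it determines $k$, and then $y$. For imaginary $\mu\neq0$, the dual of $\tau^M_{k,\mu}$ is $\tau^M_{k,-\mu}\simeq\Theta_k(\mu^2)\simeq\tau^M_{k,\mu}$. It remains to exclude $\vartheta_{k',\ell'}\simeq\vartheta_{k,\ell}^*$. In that case $\vartheta_{k',\ell'}$ would be a subrepresentation of $\omega_0\otimes\overline{\omega_k}$. Then $k'=k$ by Lemma~\ref{lem:hom}, and $\Delta_k$ would have the eigenvalue $(\ell'-1)^2$ on $\Hom_L(W_k,\omega_0\otimes\overline{\omega_k})$. This contradicts Proposition~\ref{prop:jacobi} for $(l,l')=(0,k)$.
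\end{proof}

\subsection{The case $\fg=\su(p,q)$}\label{sec:su}

Here $V$ has $J$-holomorphic coordinates $(z,w)\in\CC^{p-1}\times\CC^{q-1}$. The group $M$ acts through the full unitary group $\upU(p-1,q-1)$ of the form $h=|z|^2-|w|^2$, for the complex structure with coordinates $(z,\bar w)$. The space $U$ is an isotropic complex line, and $M\cdot U=\{h=0\}$. We index the summands of $\omega$ so that $\cP_k$ is spanned by the monomials with
\[
\deg_z-\deg_w+\tfrac{p-q}2=k .
\]
Let $L^2(V)_k$ be the space of functions with $x(e^{i\theta}z,e^{-i\theta}w)=e^{ik\theta}x(z,w)$, and let $\eta_k$ be the corresponding Fourier mode on the circle $S$.

Let $\Box$ be the Laplacian of the real quadratic form $h$. The operators
\[
E'=\tfrac i2h,\qquad H'=\cE+d,\qquad F'=\tfrac i2\Box
\]
generate the Weil representation of a second copy $G'$ of $\SL(2,\RR)$. Together with the center of $\upU(p-1,q-1)$, it gives the group $\upU(1,1)$ of the dual pair $(\upU(p-1,q-1),\upU(1,1))$. Its compact generator and Casimir element are
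\[
R=\tfrac12(h-\Box),\qquad C'=(H'-1)^2+4E'F'=(\cE+\rho_M)^2-h\Box .
\]
Weyl symbols of tensor products of monomials are Hermite functions \cite[Section~1.9]{Fol89}. It follows that $\cP_k\otimes\overline{\cP_{k'}}$ lies in $L^2(V)_{k-k'}$ and that $R$ acts on it by $k+k'$. Therefore
\begin{equation}\label{eq:Kk}
\cK_k=\{x\in L^2(V)_k:Rx=kx\}.
\end{equation}

\begin{lemma}\label{lem:suD}
We have $D=C'$ on $\cX_k$.
\end{lemma}

\begin{proof}
Both operators preserve $\cX_k$; for $D$ this follows from Proposition~\ref{prop:D} and the action of the center. By \eqref{eq:vanish}, the image of $D-C'$ consists of functions vanishing on the cone $\{h=0\}$. So it suffices to show that an element $x\in\cX_k$ vanishing on the cone is zero.

Suppose not. As $h$ is irreducible and indefinite, $x=h^nf$ with $n\ge1$ and with $f\in\cY$ not identically zero on the cone. By \eqref{eq:Kk},
\[
(h-2k)h^nf=\Box(h^nf)=4nh^{n-1}(\cE+d+n-1)f+h^n\Box f .
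\]
Hence $(\cE+d+n-1)f=0$ on the cone. So $f$ is bounded and homogeneous of negative degree there, which forces it to vanish on the cone. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tensor} for $\fg=\su(p,q)$]
Part (1) follows from Lemma~\ref{lem:suD}.

By \cite[Theorems~1 and~6.1]{How89}, the two members of the dual pair generate mutual commutants, and
\[
L^2(V)_k\simeq\int^\oplus_{\widehat{G'}}\tau\boxtimes\theta_k(\tau)\,dm_k(\tau),
\]
where $\theta_k$ is the theta correspondence. The $\theta_k(\tau)$ are irreducible, and $\theta_k$ is injective.

To find $m_k$, let $D^\pm_\ell$ be the representation of $G'$ with $R$-weights $\pm(\ell+2\NN)$. Separation of variables gives, under $G'\times L$,
\begin{equation}\label{eq:sepvar}
L^2(V)_k\simeq\bigoplus_{m_1-m_2+n_1-n_2=k}\big(D^+_{m+p-1}\otimes D^-_{n+q-1}\big)\boxtimes\big(\cH^{m_1,m_2}\boxtimes\cH^{n_1,n_2}\big).
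\end{equation}
Here $m=m_1+m_2$ and $n=n_1+n_2$, and the last two factors are the harmonic polynomials of the given bidegrees in $z$ and in $\bar w$. By \cite{Rep78,GK02}, for integers $r,s\ge1$,
\[
D_r^+\otimes D_s^-\simeq\int^\oplus_{i\RR_+}\tau_{\mu,r-s}\,d\mu\ \oplus\bigoplus_{\substack{2\le\ell\le|r-s|\\\ell\equiv r-s\bmod2}}D_\ell^{\sgn(r-s)} .
\]
So $m_k$ is equivalent to Lebesgue measure on the $\tau_{\mu,k}$, plus atoms at certain $D_\ell^\pm$ with $\ell\geq2$ and $\ell\equiv k\bmod 2$. The representation $D_\ell^\pm$ is an atom exactly when $\pm(m-n+p-q)\ge\ell$ for some summand of \eqref{eq:sepvar}.

The supremum of $m-n$ over the summands is $\infty$ for $p>2$ and $|k|$ for $p=2$. Likewise, the supremum of $n-m$ is $\infty$ for $q>2$ and $|k|$ for $q=2$. The $R$-weight $k$ occurs once in each $\tau_{\mu,k}$ and once in $D_\ell^{\sgn k}$ for $\ell\le|k|$. It occurs in no other of these representations. Hence \eqref{eq:Kk} gives
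\[
\cK_k\simeq\int^\oplus_{i\RR_+}\theta_k(\tau_{\mu,k})\,d\mu\ \oplus\bigoplus_{\substack{2\le\ell\le k^\sharp\\\ell\equiv k\bmod2}}\vartheta_{k,\ell},\qquad\text{where}\quad\vartheta_{k,\ell}:=\theta_k(D_\ell^{\sgn k}).
\]
The operator $D=C'$ acts by $\mu^2$ and $(\ell-1)^2$, respectively.

The map $T_{k,\mu}$ is non-zero on $\cS(V)\cap L^2(V)_k$ and satisfies $T_{k,\mu}E'=0$ and $T_{k,\mu}H'=(1-\mu)T_{k,\mu}$. By Frobenius reciprocity it induces a non-zero $G'\times M$-map to $\tau_{-\mu,k}\boxtimes\tau^M_{k,\mu}$. For $\mu\in i\RR\setminus\{0\}$ both factors are irreducible, and $\tau_{-\mu,k}\simeq\tau_{\mu,k}$. So $\theta_k(\tau_{\mu,k})\simeq\tau^M_{k,\mu}$, which proves (2).

Complex conjugation maps $L^2(V)_k$ to $L^2(V)_{-k}$ and commutes with $R$ and $C'$. Hence $(\tau^M_{k,\mu})^*\simeq\tau^M_{-k,\mu}$ and $\vartheta_{k,\ell}^*\simeq\theta_{-k}(D_\ell^{\sgn k})$. Part (3) now follows, since the central character determines $k$ and each $\theta_k$ is injective.
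\end{proof}

By \eqref{eq:sepvar}, the $L$-types of $\vartheta_{k,\ell}$ are the $\cH^{m_1,m_2}\boxtimes\cH^{n_1,n_2}$ with $m_1-m_2+n_1-n_2=k$ and $\sgn(k)(m-n+p-q)\ge\ell$. Each occurs once.

\section{Restriction from $G$ to $\SL(2,\RR)\times M$}\label{sec:restriction}

\subsection{The general case}\label{sec:proofA}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Since $M$ is of type I, we can write
\[
\pi_\ntm|_{\SL(2,\RR)\times M}\simeq\int^\oplus_{\widehat M}\pi_\vartheta\boxtimes\vartheta\,dm(\vartheta)
\]
with unitary representations $\pi_\vartheta$ of $\SL(2,\RR)$. Compare this with \eqref{eq:BM} and Theorem~\ref{thm:tensor}. By uniqueness of the central decomposition, $m$ is equivalent to Lebesgue measure on each family $\tau^M_{k,\mu}$, $\mu\in i\RR_+$, plus atoms at the $\vartheta_{k,\ell}$ and $\vartheta^*_{k,\ell}$. Moreover, almost everywhere,
\begin{equation}\label{eq:fibres}
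\pi_\vartheta|_B\simeq\begin{cases}\sigma_B^+\oplus\sigma_B^-&\text{for }\vartheta=\tau^M_{k,\mu},\\\sigma_B^+&\text{for }\vartheta=\vartheta_{k,\ell},\\\sigma_B^-&\text{for }\vartheta=\vartheta_{k,\ell}^*.\end{cases}
\end{equation}

By Proposition~\ref{prop:D}, the self-adjoint closure of $\pi_\ntm(C)$ extends the operator $1\otimes D$ on $C_c^\infty(\RR_+)\otimes\cX$, and it extends the conjugate operator on the conjugate space. By Theorem~\ref{thm:tensor}(1) the direct sum of these two operators is essentially self-adjoint, so its closure is that of $\pi_\ntm(C)$. Therefore $C$ acts on $\pi_\vartheta$ by $\mu^2$ in the first case of \eqref{eq:fibres} and by $(\ell-1)^2$ in the other two.

The element $-1\in\SL(2,\RR)$ lies in the Levi subgroup of $P$. It acts by $-1$ on $V$ and fixes $F$. So it acts by $u(v,t)\mapsto u(-v,t)$ on $I(\nu_0)$. The functions in $\cK_k$ have the parity of $k$, so $-1$ acts on $\pi_\vartheta$ by $(-1)^k$.

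For $\mu\in i\RR_+$, the only irreducible unitary representation of $\SL(2,\RR)$ on which $C=\mu^2$ and $-1$ acts by $(-1)^k$ is $\tau_{\mu,k}$. The only ones with $C=(\ell-1)^2$, $\ell\geq2$, are $\tau_\ell^\pm$ and, for $\ell=2$, the trivial representation. Thus $\pi_\vartheta$ is a direct sum of copies of these. Comparing \eqref{eq:fibres} with \eqref{eq:SL2B} shows that it is $\tau_{\mu,k}$, $\tau_\ell^+$ and $\tau_\ell^-$, respectively. The last assertion of the theorem is Theorem~\ref{thm:tensor}(3).
\end{proof}

\subsection{The case $G=E_{6(-14)}$}\label{sec:E6}

Here $M=\SU(5,1)$ and $V^\CC=\Lambda^3\CC^6$. As in \cite{FWZ23}, we choose coordinates in which $W_k$ has highest weight $\frac k2(1,1,-1,-1,-1;1)$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The group $M_M$ acts on $U^\CC$ by $\det^{-1/2}\otimes\Lambda^2\CC^4$, which gives the highest weight of $\eta_k$. Hence $\vartheta_{k,\ell}$, being a subquotient of $\tau^M_{k,\ell-1}$, has infinitesimal character
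\[
(\Lambda_1,\dots,\Lambda_6)=\tfrac12(k+3,\,k+1,\,\ell-1,\,1-\ell,\,-k-1,\,-k-3).
\]

For $x,y\in\cY$ we have $\langle e^{sH_M}x,y\rangle=O(e^{-as})$ as $s\to\infty$, because $\dim U^-=a$. The Haar measure of $M=L\exp(\RR_{\geq0}H_M)L$ has density $O(e^{2\rho_Ms})$, and $a=6>5=\rho_M$. So the matrix coefficients of the dense subspace $\cY$ are square integrable, and $L^2(V)$ is contained in a multiple of the regular representation. Its irreducible subrepresentation $\vartheta_{k,\ell}$ is therefore a discrete series representation.

Its Harish-Chandra parameter $\Lambda$ arises by moving some $\Lambda_i$ to the last position. The highest weights $\xi$ of its $L$-types are $\Lambda+\rho_n-\rho_c$ plus sums of non-compact positive roots, where positivity and $\rho_n$ are now defined by $\Lambda$ \cite[Theorem~5.3]{VZ84}. If $i\ge4$, this gives $\xi_3\ge\Lambda_3+\frac12=\frac\ell2$. If $i\le2$, it gives $\xi_2\le\Lambda_3-\frac32<\frac k2$. Both inequalities fail for $W_k$, so $i=3$.
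\end{proof}

\begin{remark}\label{rem:error}
The proof of \cite[Theorem~3.9]{FWZ23} uses \cite[Proposition~3.7]{FWZ23}, which asserts that no $\omega_k$ is a reduction point. From this, $\omega_k\otimes\overline{\omega_0}$ is identified with all square integrable sections of the bundle induced from $W_k$. But \eqref{eq:Ltypes} shows that $\omega_k$ is a reduction point for every $k\ge1$, since its second layer $\cP_{k,1}$ is irreducible while $\fp^+\otimes W_k$ is not. For $k=1$, the cubic polynomials on $\CC^{10}$ split as $\cP_{3,0}\oplus\cP_{1,1}$, of dimensions $175$ and $45$, whereas $\dim(\fp^+\otimes W_1)=50$. The tensor product is a proper part of the space of sections, and only the series with $m=0$ survives in its continuous spectrum.

The absence of discrete series claimed in \cite[Proposition~3.8]{FWZ23} also fails for $k\ge2$, because $\vartheta_{k,k}$ is a discrete series representation with lowest $L$-type $W_k$.
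\end{remark}

\subsection{The case $G=E_{7(-25)}$}

Here $M=\Spin(10,2)$ and $V$ is a half-spin representation. The representation $\eta_k$ is trivial on the factor $\fsl(2,\RR)$ of $\fm_M$. On $\so(8)$ it is the $k$-th Cartan power of a half-spin representation. The type $W_k$ is, up to a character, the $k$-th Cartan power of a half-spin representation of $\Spin(10)$. So Theorem~\ref{thm:A} pairs the principal series $\tau_{\mu,k}$ with a degenerate principal series of $\Spin(10,2)$ with the same parameter $\mu$. It pairs each discrete series representation $\tau^+_\ell$ with the infinite family $\vartheta_{k,\ell}$, $k=\ell,\ell+2,\dots$.

\end{document}
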